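# Stable interlaced solitons and vortices on both sides of the Manakov point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an interlaced state of two coupled discrete nonlinear Schrödinger lattices, the components occupy disjoint sets of sites in the anti-continuum limit. Such states have been reported to be stable only when the cross-coupling $g_{12}$ is below the self-coupling, normalized to 1. We prove that, for every $g_{12}\ne1,2$ and in every dimension, any two disjoint finite sets carry a spectrally stable interlaced state. The admissible range of lattice coupling does not depend on the sets. In one dimension we count the unstable eigenvalues of every configuration. For $g_{12}>1$ we show that the second component stabilizes solitons and vortices that are unstable on their own. Finally, we determine analytically the stability of the two- and three-dimensional interlaced vortices previously found numerically. One of them remains stable for $g_{12}>1$ by a gyroscopic mechanism.

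## I. Introduction

The discrete nonlinear Schrödinger (DNLS) equation describes light in waveguide arrays and condensates in deep optical lattices. Two polarizations, or two atomic species, lead to a pair of such equations [1,2]. Localized states are usually constructed from the anti-continuum (AC) limit of uncoupled sites [3]. For one component, stable chains have alternating signs [4], also when the excited sites are separated by gaps [6,7]. Vortices can be treated by Lyapunov–Schmidt reduction [5].

For two components, Kevrekidis and Pelinovsky [8] analyzed vortex crosses occupying the same sites and found them unstable for $g_{12}>1$. Cuevas, Hoq, Susanto and Kevrekidis [9] introduced interlaced states. They expanded the eigenvalues of two chains, $|01\rangle$ and $|12\rangle$, studied three vortex structures numerically, and concluded that stability requires $g_{12}<1$. They asked for a classification, and whether the second component can stabilize an unstable one-component structure. Li, Kevrekidis, Susanto and Rothos [10] later treated overlapping states on consecutive sites. In their examples a state was stable only if both constituents were.

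We show that the condition $g_{12}<1$ is unnecessary and answer the stabilization question affirmatively. In one dimension, at weak coupling, we classify all interlaced states for $g_{12}\ne1,2$ and all localized states for $|g_{12}|<1$. We also derive the stability ranges of the three vortex structures of [9].

The reduction to a function of the phases, and the link between its extrema and stability, go back to [11–13]. The use of Krein signatures follows [4,14]. Stabilization by added linear couplings appears in [15]. Here the mechanism is tunnelling through a detuned site: each site of the other component contributes a factor $1/(1-g_{12})$, which changes sign at the Manakov point $g_{12}=1$.

Section II contains the setup and the general theorem. Section III treats chains, Section IV higher dimensions, and Section V the questions left open.

## II. Model Equations and General Theory

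### A. Existence and stability

We use the normalization of [9], with $g=g_{12}\in\mathbb R$ and $n\in\mathbb Z^D$:
$$
i\dot U_n+(|U_n|^2+g|V_n|^2)U_n+C\Delta U_n=0,\qquad
i\dot V_n+(g|U_n|^2+|V_n|^2)V_n+C\Delta V_n=0 .
$$
Both components have frequency $\Lambda>0$. Put
$$
\mu=\Lambda+2DC,\qquad \varepsilon=C/\mu,\qquad \delta=1-g,\qquad w=1/\delta .
$$
Write $(U,V)=\sqrt\mu\,e^{i\Lambda t}\psi(\mu t)$ with $\psi=(u,v)$, and let $A$ be the adjacency operator. Then $i\dot\psi=\nabla E(\psi)$, where
$$
E=\sum_n f(\psi_n)-\varepsilon\langle\psi,A\psi\rangle,\qquad f=|\psi|^2-\tfrac12|\psi|^4+\delta|u|^2|v|^2 .
$$
Gradients refer to the real inner product $2\,\mathrm{Re}\langle\cdot,\cdot\rangle$ on $\ell^2$. Stationary states solve
$$
(1-\Phi^u)u=\varepsilon Au,\quad (1-\Phi^v)v=\varepsilon Av,\qquad \Phi^u=|u|^2+g|v|^2,\quad \Phi^v=g|u|^2+|v|^2. \tag{1}
$$

Let $H=E''(\psi)$. We call a state *stable* if the complexification of the real-linear operator $-iH$ has purely imaginary spectrum. For real $\psi$, $H$ acts on real and imaginary parts as $L_+$ and $L_-$, where
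$$
L_-=1-\mathrm{diag}(\Phi^u,\Phi^v)-\varepsilon A,\qquad L_+=L_--2B,\qquad B=\begin{pmatrix}u^2&guv\\ guv&v^2\end{pmatrix}.
$$
We write $S_u,S_v$ for the supports in the AC limit, $S=S_u\cup S_v$, and $|j-k|$ for the $\ell^1$ distance. Sites outside $S$ are *empty*. The symbols $n_\pm$ count positive and negative eigenvalues.

**Theorem 1.** *Let $g\ne1,2$. There is $\varepsilon_0(g,D)>0$ such that, for any disjoint finite $S_u,S_v\subset\mathbb Z^D$ and $0<\varepsilon<\varepsilon_0$, Eq. (1) has a stable solution with*
$$
|u_n|=\mathbf 1_{S_u}(n)+O(\varepsilon),\qquad |v_n|=\mathbf 1_{S_v}(n)+O(\varepsilon),
$$
*uniformly in $n$ and in the supports. Moreover, there is $c=c(D)>0$ such that for $1<g<1+c$ one may take $\varepsilon_0=c(g-1)$, with errors $O(\varepsilon/(g-1))$ uniformly in $g$.*

### B. Reduction

Fix a reference value $g_0$ and put $\tau=\varepsilon+|g-g_0|$. Constants in this subsection depend only on $g_0$ and $D$. Assign to each site a critical set $M_n$ of $f$ at $g=g_0$. All but finitely many are $\{0\}$, and the others are chosen from the following list:

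- if $g_0\ne1$, the circles $\{|u|=1,v=0\}$ and $\{u=0,|v|=1\}$;
- if $|g_0|<1$, also the torus $|u|^2=|v|^2=1/(1+g_0)$;
- if $g_0=1$, the sphere $|\psi|=1$.

Let $\mathcal M=\prod M_n$. An entry $u_n$ or $v_n$ is *excited* if it does not vanish identically on $M_n$.

Let $H_0$ be the Hessian at $m\in\mathcal M$ for $\tau=0$. On the excited entries, $H_0$ vanishes on $T_m\mathcal M$, is negative definite on the radial directions, and satisfies $(iH_0)^2=0$. On a non-excited entry it equals $1$ at an empty site and $1-g_0$ otherwise. Hence $H_0$ is uniformly invertible on the normal space $N_m$.

Let $\Pi_m$ be the orthogonal projection onto $N_m$. The map
$$
x\mapsto-H_0^{-1}\Pi_m[\nabla E(m+x)-H_0x],\qquad x\in N_m,
$$
has derivative $O(\tau+\|x\|_\infty)$ in both $\ell^\infty$ and $\ell^2$. Its value at $0$ is finitely supported and $O(\tau)$ in $\ell^\infty$. So it has a unique uniformly small fixed point $x(m)\in\ell^2$, with $\|x\|_\infty=O(\tau)$.

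Put $\Psi(m)=m+x(m)$ and $W=E\circ\Psi$. Both are analytic in $(m,\varepsilon,g)$ and respect the symmetries of the problem. The stationary states uniformly close to $\mathcal M$ are exactly the $\Psi(m)$ with $dW(m)=0$. At such a point, differentiating $\Pi_m\nabla E(\Psi)=0$ gives $H\,D\Psi\perp N_m$. Therefore, as quadratic forms,
$$
H=W''\oplus H|_{N_m}\quad\text{on}\quad \ell^2=\mathrm{ran}\,D\Psi\oplus N_m. \tag{2}
$$

**Lemma 1.** *Let $g_0\ne2$, let $\tau$ be small, and let $dW(m)=0$.*

*(a) Outside a small disc about $0$, the spectrum of $-iH$ is imaginary. Inside, it consists of finitely many eigenvalues.*

*(b) If $W''(m)\le0$, then $\Psi(m)$ is stable.*

*(c) If $g_0\ne1$ and $\Psi(m)$ is real, there are exactly $n_+(W'')$ eigenvalues in the open right half-plane, all real.*

*Proof.* Split $\ell^2=X_0\oplus Y_0^+\oplus Y_0^-$ into the excited entries and the non-excited entries on which $H_0$ is positive or negative. The spectra of $-iH_0$ on these spaces lie in $\{0,\pm i,\pm i(1-g_0)\}$. They are pairwise disjoint because $g_0\ne2$.

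The on-site blocks of $H_0$ range over a compact family, and $\|H-H_0\|=O(\tau)$. Riesz projections therefore give invariant subspaces $X,Y^\pm$ of $-iH$ that are uniformly $O(\tau)$-close to $X_0,Y_0^\pm$. They are $H$-orthogonal, since each spectral cluster is symmetric under $\lambda\to-\lambda$. On $Y^\pm$, the form $\pm H$ is an equivalent inner product for which $-iH$ is skew-adjoint. This proves (a).

Next compute the maximal dimension of a subspace on which $H\le0$, once from (2) and once from this splitting:
$$
[\dim\mathcal M-n_+(W'')]+[\dim X_0-\dim\mathcal M+\dim Y_0^-]=[\dim X-n_+(H|_X)]+\dim Y^- .
$$
Thus $n_+(H|_X)=n_+(W'')$.

An eigenvector $x$ with $\mathrm{Re}\,\lambda\ne0$ lies in the complexification of $X$ and is null for the Hermitian form $H$. If $H|_X\le0$, it is then $H$-orthogonal to $X$, as well as to $Y^\pm$. So $Hx=0$, a contradiction. This proves (b).

In case (c), $X=X_+\oplus iX_-$ with real spaces $X_\pm$ of equal dimension. The operator $L_+$ is negative definite on $X_+$ and maps it onto $X_-$. The squares $\lambda^2$ are the eigenvalues of $-L_-L_+$ on $X_+$. This operator is self-adjoint for the inner product $-\langle L_+\cdot,\cdot\rangle$, with quadratic form $\langle L_-L_+x,L_+x\rangle$. So it has $n_+(L_-|_{X_-})=n_+(H|_X)$ positive eigenvalues. ∎

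*Proof of Theorem 1.* Take $g_0=g$, assign the appropriate circles to $S_u$ and $S_v$, and apply Lemma 1(b) at a maximum of $W$.

For the last assertion take $g_0=1$ and assign spheres to $S$. Then $\Psi_n=r_nm_n$ on $S$, with $r_n=1+O(\tau)$. Let $\sin\alpha_n$ be the modulus of the *minor* entry of $m_n$, meaning $v$ on $S_u$ and $u$ on $S_v$. Since $\nabla E(\Psi)\perp N_m$,
$$
\frac{\partial W}{\partial\alpha_n}=\frac\delta2r_n^4\sin4\alpha_n-2\varepsilon r_n\,\mathrm{Re}\langle\partial_{\alpha_n}m_n,(A\Psi)_n\rangle . \tag{3}
$$
Maximize $W$ over the compact set where all $\alpha_n\le\pi/8$. If $\delta<0$ and $\varepsilon<c|\delta|$, then (3) is negative at $\alpha_n=\pi/8$. The maximum is therefore interior, and Lemma 1(b) applies. Equation (3) gives $\alpha_n=O(\varepsilon/|\delta|)$. Then (1) gives $r_n=1+O(\varepsilon+|\delta|\alpha_n^2)$ on $S$ and $\Psi_n=O(\varepsilon)$ elsewhere. ∎

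### C. Effective couplings

Now let $g_0=g\ne1$. Write the excited entries of $\Psi$ as $r_je^{i\theta_j}$, and put $c_{jk}=\cos(\theta_j-\theta_k)$. Pairs $j,k$ always belong to the same component. We give the formulas for $u$; those for $v$ are the same.

The non-excited entries satisfy (1) for every $\theta$. A Neumann series gives $u_h=\sum_ja_{hj}e^{i\theta_j}$, with real coefficients
$$
a_{hj}=r_j\sum_{\gamma:\,j\to h}\ \prod_{t=1}^{|\gamma|}\frac{\varepsilon}{1-\Phi^u_{\gamma_t}} .
$$
The sum runs over lattice walks that do not meet $S_u$ after their start. The matrix $K_{jk}=\varepsilon r_j\sum_{h\sim j}a_{hk}$ is symmetric, by reversal of walks. Taking imaginary and real parts of $\varepsilon\bar u_j(Au)_j$ yields the exact identities
$$
\frac{\partial W}{\partial\theta_j}=2\sum_kK_{jk}\sin(\theta_j-\theta_k),\qquad r_j^2(1-\Phi^u_j)=\sum_kK_{jk}c_{jk}. \tag{4}
$$
In particular, every sign pattern $e^{i\theta_j}=\sigma_j=\pm1$ gives a real stationary state, at which
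$$
W''(\zeta,\zeta)=2\sum_{j<k}K_{jk}\sigma_j\sigma_k(\zeta_j-\zeta_k)^2. \tag{5}
$$

For fixed disjoint supports and $j\ne k$,
$$
a_{hj}=\varepsilon^{|h-j|}\big(G_{hj}+O(\varepsilon)\big),\qquad K_{jk}=\varepsilon^{|j-k|}\big(J_{jk}+O(\varepsilon)\big). \tag{6}
$$
Here $G$ and $J$ count the admissible *geodesics*, that is, walks whose length is the $\ell^1$ distance. Each geodesic carries a factor $w$ for every site of the other component that it visits. By analyticity, (6) may be differentiated in $\theta$.

## III. Analytical Results for 1d Interlaced Solitons

### A. Existence and stability

For successive sites $j<k$ of one component, let $m_{jk}$ be the number of sites of the other component strictly between them.

**Theorem 2.** *Let $D=1$ and $g\ne1,2$. Let $S_u,S_v$ be finite, and disjoint unless $|g|<1$. The following holds for $0<\varepsilon<\varepsilon_0(g)$.*

*Up to one constant phase per component, the states near $\mathcal M$ are real, and there is one for each sign pattern. Their unstable eigenvalues are real. Their number equals the number of successive pairs, in either component, with*
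$$
\sigma_j\sigma_k\,(\mathrm{sgn}\,\delta)^{m_{jk}}=+1 .
$$
*Hence exactly one pattern is stable, up to the overall sign of each component. If $|g|<1$, these states, over all choices of supports, are all the $\ell^2$ solutions of (1).*

In $|01\rangle$ and $|12\rangle$, the two components alternate along three and five consecutive sites, and each has alternating signs. These states are indeed unstable for $g>1$, $g\neq 2$. The in-phase states on the same sites are then stable.

The next theorem concerns the two excluded values of $g$. Put $N_u=|S_u|$ and $N_v=|S_v|$.

**Theorem 3.** *Fix disjoint finite $S_u,S_v\subset\mathbb Z$ with some $u$-site adjacent to a $v$-site.*

*(a) If a solution lies within $\ell^2$-distance $1/4$ of an AC configuration with these supports, then $\varepsilon\le2(\sqrt{|S|}+1/4)^4\,|1-g|$. In particular, none exists for $g=1$ and $\varepsilon>0$.*

*(b) Let each component have alternating signs. For $n\in S$, let $f_n$ be the sum of the signs of the other component at $n\pm1$, counting absent sites as $0$. Put $F=\sum f_n^2$. Then $F>0$. If*
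$$
\kappa^2>\frac{N_uN_v}{2F(N_u+N_v)},\qquad \kappa>0,
$$
*and $1-g>0$ is small enough, the state continues up to $\varepsilon=\kappa(1-g)^{3/2}$ and has a positive eigenvalue there.*

*(c) If $g=2$ and the components alternate along an interval, every sign pattern is oscillatorily unstable for small $\varepsilon>0$.*

Thus neither excluded value can be added to Theorem 1, and the order $g-1$ of its threshold is optimal. Near the Manakov point, the stability window for $g>1$ is much wider than that for $g<1$. For $|01\rangle$ and $|12\rangle$, the bounds on $\kappa^2$ are $1/6$ and $3/10$.

### B. Perturbation analysis

*Proof of Theorem 2.* On $\mathbb Z$, an admissible walk can join distinct sites $j<k$ only if they are successive. Inverting the tridiagonal matrix on the gap gives
$$
K_{jk}=r_jr_k\,\varepsilon^{k-j}\big/\det(1-\Phi^u-\varepsilon A)\big|_{(j,k)} .
$$
This matrix is strictly diagonally dominant, uniformly in the length of the gap. Its determinant therefore has the sign of the product of its diagonal entries, which is $(\mathrm{sgn}\,\delta)^{m_{jk}}$.

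Solving $dW=0$ in (4) from left to right gives $\sin(\theta_j-\theta_k)=0$ for all successive pairs. The differences in (5) are independent coordinates, so Lemma 1(c) gives the count.

Finally let $|g|<1$, and let $\psi\ne0$ be any $\ell^2$ solution. At an entry of largest modulus $R$, Eq. (1) gives $(1-|g|)R^2\le1+2\varepsilon$. Hence $\nabla f(\psi_n)=O(\varepsilon)$ uniformly in $n$. By compactness, each $\psi_n$ is close to a critical set of $f$. All these sets are on our list, so $\psi$ is close to some $\mathcal M$. ∎

*Proof of Theorem 3(a).* Cross-multiplying the equations (1) and summing gives
$$
\varepsilon(v_nu_{n+1}-u_nv_{n+1})=\delta\sum_{k\le n}(|v_k|^2-|u_k|^2)u_kv_k .
$$
At the adjacent pair, the left side has modulus at least $\varepsilon/2$. The right side has modulus at most $|\delta|\,\|\psi\|^4$. ∎

*Proof of Theorem 3(b).* At the left site of the leftmost adjacent $u$–$v$ pair, $f_n=\pm1$. So $F>0$.

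Use the reduction with $g_0=1$, restricted to real $m$, with signed angles $\alpha_n$. Divide (3) by $\delta$ and put $t=\varepsilon/\delta$. The implicit function theorem in $(t,\delta)$ gives the branch issuing from the AC limit, with $\alpha_n=t\,(f_n+O(t+\delta))$.

Set $t=\kappa\delta^{1/2}$ and let $\delta\to0$. Then $\varepsilon$ and $1-r_n^2$ are $o(\delta)$. Use radial and angular directions at the sites of $S$. The blocks of $L_+$ are:

- $-2I+O(\delta)$ on the radial directions;
- $I+O(\delta)$ on the empty sites;
- $\delta(I+o(1))$ on the angular directions;
- $O(\delta)$ off the diagonal.

By a Schur complement, $L_+$ is invertible and $n_-(L_+)=|S|$. Its inverse has radial block $-\frac12I+o(1)$ and angular block $\delta^{-1}(I+o(1))$. Its other blocks are $O(1)$.

Let $\phi^1=(u,0)$ and $\phi^2=(0,v)$. Their radial parts tend to $\mathbf 1_{S_u}$ and $\mathbf 1_{S_v}$, and their parts on the empty sites tend to $0$. Their angular parts are opposite, with squared norm $\kappa^2\delta(F+o(1))$. So the matrix $\mathcal D$ of derivatives of the two powers with respect to the two frequencies satisfies
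$$
\mathcal D=\big(-2\langle\phi^a,L_+^{-1}\phi^b\rangle\big)_{a,b}\ \longrightarrow\ \begin{pmatrix}N_u&0\\0&N_v\end{pmatrix}-2\kappa^2F\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$
The limit has negative determinant, so $n_+(\mathcal D)=1$.

Eigenvalues of a Jacobi operator are simple. Hence $\ker L_-=\mathrm{span}(\phi^1,\phi^2)$ along the whole branch, and $n_-(L_-)$ is constant on it. For small $\varepsilon$, (2) and (5) give $n_-(L_-)=|S|-2$.

We now use a theorem of Grillakis, Shatah and Strauss [16]. Suppose that $\ker H$ is spanned by the gauge modes, the essential spectrum of $H$ is strictly positive, and $\mathcal D$ is invertible. If $n_-(H)-n_+(\mathcal D)$ is odd, the linearization has a positive eigenvalue. Here that difference is $2|S|-3$. ∎

*Proof of Theorem 3(c).* By symmetry, let the last site of $S$ be $0\in S_v$. Perturbations $ae^{-i\omega t}+\bar be^{i\bar\omega t}$ satisfy $\mathcal L(a,b)=\omega(a,b)$, where
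$$
\mathcal L(a,b)=\big(L_-a-B(a+b),\ -L_-b+B(a+b)\big).
$$
This operator is self-adjoint for the form $\|a\|^2-\|b\|^2$.

At $\varepsilon=0$, the eigenspace for $\omega=1$ is spanned by the $a$-entries at empty sites and the $|S|$ minor $b$-entries on $S$. Call the latter $\beta$. For small $\varepsilon$, the form is nondegenerate with $|S|$ negative squares on the spectral subspace near $\omega=1$. By Pontryagin's theorem [17], this subspace contains an $|S|$-dimensional invariant subspace $Z$ on which the form is nonpositive.

On $Z$, the entries $\beta$ are coordinates and control the norm. All entries outside the unperturbed eigenspace are $O(\varepsilon|\beta|)$. We regard entries as linear functionals on $Z$.

Since the components alternate, the excited amplitudes are $\pm1+O(\varepsilon^2)$, and $A$ does not couple two entries of $\beta$. The equations for $\beta$ then give $\mathcal L|_Z=I+O(\varepsilon^2)$. The equation for $b_0^v$ gives
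$$
a_0^v=-\varepsilon\,b^v_{-1}-2u_0v_0\,b^u_0+O(\varepsilon^2). \tag{7}
$$
As $b^v_{-1}$ and $b^u_0$ are independent coordinates, $a_0^v$ is not $O(\varepsilon^2)$.

For $n\ge1$ we have $|\psi_n|\le(c'\varepsilon)^n$ for some constant $c'$. With $\mathcal G=(\mathcal L|_Z-I)/\varepsilon=O(\varepsilon)$, the equations for $a_n$ read
$$
a_{n+1}+a_{n-1}+a_n\mathcal G=e_n,\qquad |e_n|=O\big(\varepsilon^{-1}(c'\varepsilon)^{2n}(|a_n|+\varepsilon)\big).
$$
Suppose that $\mathcal G$ has real spectrum. The transfer matrix of this recurrence then has only unimodular eigenvalues. By triangularization, its positive and negative powers grow at most polynomially, uniformly in $\varepsilon$. No nonzero homogeneous solution decays. Variation of constants from $+\infty$ therefore gives
$$
|a_{n-1}|+|a_n|=O\Big(\sum_{k\ge n}k^{2|S|}|e_k|\Big).
$$
Taking $n=2$ gives $a_1=O(\varepsilon^3)$. Taking $n=1$ then gives $a_0=O(\varepsilon^2)$, contradicting (7). So there is a non-real eigenfrequency near $1$. ∎

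## IV. Analytical Results for Interlaced Structures in Higher Dimensions

### A. Stabilization by the second component

**Theorem 4.** *Let $g>1$ and $g\ne2$. In each statement, $\varepsilon>0$ is taken small after the supports are fixed.*

*(a) On $\mathbb Z$, a finite sign pattern is the $u$-component of a stable interlaced soliton if and only if no two adjacent sites have equal signs.*

*(b) Let $X\subset\mathbb Z^D$ be finite, with arbitrary signs $\sigma_x$. For every large integer $L$, there is a finite set $S_v$, disjoint from $S_u=LX$, and a stable interlaced state with $u_{Lx}=\sigma_x+O(\varepsilon)$.*

*(c) Let $S_u$ consist of the $4s$ points of $(2\mathbb Z)^2$ on the boundary of $[0,2s]^2$, with $s\ge2$. For each integer $0<q<s$, the one-component vortex of charge $q$ on $S_u$ is unstable. If $S_v$ is the set of midpoints of this contour, there is a stable interlaced state whose $u$-component has the same AC limit.*

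The patterns in (b) include the most unstable ones. By (5) and Lemma 1(c), the in-phase pattern alone has $|X|-1$ positive eigenvalues.

*Proof.* (a) Necessity follows from Theorem 2. For sufficiency, put one $v$-site in each gap between equal signs, or one beyond the last site if there is no such gap. Then choose the signs of $v$ by Theorem 2.

(b) Call a pair in $X$ *visible* if the closed coordinate box it spans contains no other point of $X$.

*Step 1: choose $S_v$ so that $J_{jk}\sigma_j\sigma_k<0$ for all visible pairs.* The segments joining two distinct visible pairs share at most one point. For each visible pair $x,y$ with $\sigma_x=\sigma_y$, choose an interior point $p$ of its segment that lies on no other such segment. Define its *wall* as
$$
\{n:\ |n-Lx|=\lfloor L|p-x|\rfloor,\ \ |n-Lp|\le L^{2/3}\}.
$$
Let $S_v$ be the union of the walls. If there are none, take one site outside the bounding box of $LX$.

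For a visible pair, choose a geodesic from $Lx$ to $Ly$ uniformly at random. After a given number of steps its coordinates are hypergeometric, with mean on the segment. By Hoeffding's inequality for sampling without replacement [18], a deviation larger than $R$ has probability $O(e^{-cR^2/L})$, for some $c>0$.

With probability tending to 1, the geodesic therefore meets its own wall, if there is one, and it can do so only once. It meets another wall with probability $O(Le^{-c'L})$, while its weight is always at most $e^{O(L^{2/3})}$ in modulus. Hence its mean weight tends to $w<0$ if $\sigma_x=\sigma_y$, and to $1$ otherwise. This gives the required signs.

*Step 2: find a maximum of $W$ near the pattern.* Take a minimal spanning tree of $S_u$ for the $\ell^1$ distance. Removing an edge $e$, of length $\ell_e$, cuts $S_u$ into a set $I_e$ and its complement. Every pair across this cut has distance at least $\ell_e$. Pairs attaining $\ell_e$ are visible, since a third point in their box would give a shorter crossing pair.

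Modulo gauge, write $\theta_j=\arg\sigma_j+\vartheta_j$ with $\vartheta=\sum_e\varphi_e\mathbf 1_{I_e}$. By (4) and (6), uniformly in the phases $\theta^v$ of $v$,
$$
\varepsilon^{-\ell_e}\frac{\partial W}{\partial\varphi_e}=-2\sum_{\substack{j\in I_e,\ k\notin I_e\\ |j-k|=\ell_e}}|J_{jk}|\sin(\vartheta_j-\vartheta_k)+O(\varepsilon). \tag{8}
$$
A pair at distance $\ell$ crosses only cuts with $\ell_e\le\ell$. So the Jacobian of (8) at $\varphi=0$, $\varepsilon=0$ is block triangular when edges are grouped by length. The diagonal block for length $\ell$ is symmetric, with quadratic form
$$
-2\sum_{|j-k|=\ell}|J_{jk}|\Big(\sum_{\ell_e=\ell}\varphi_e\big(\mathbf 1_{I_e}(j)-\mathbf 1_{I_e}(k)\big)\Big)^2 .
$$
It is negative definite, because each tree edge contributes $-2|J_e|\varphi_e^2$. The implicit function theorem gives a zero $\varphi(\theta^v)=O(\varepsilon)$ of (8), smooth on the whole torus of $v$-phases.

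By (8) and symmetry, $\partial_{\varphi_e}\partial_{\varphi_{e'}}W=O(\varepsilon^{\max(\ell_e,\ell_{e'})})$. After its entries are divided by $\varepsilon^{(\ell_e+\ell_{e'})/2}$, the Hessian in $\varphi$ tends to the direct sum of the blocks above. It is therefore negative definite.

Now maximize $W(\varphi(\theta^v),\theta^v)$ over $\theta^v$. This gives a critical point of $W$, at which $W''\le0$ by a Schur complement. Lemma 1(b) applies.

(c) Only neighbors along the contour are at distance 2. So the gradient of $W$ in the $u$-phases is that of
$$
-2J\varepsilon^2\sum_j\cos(\theta_{j+1}-\theta_j),
$$
up to $O(\varepsilon^3)$. Here $J=1$ without $v$, and $J=w<0$ with it.

The vortex has phase steps $\pi q/2s<\pi/2$. For $J=w$ it is a nondegenerate maximum modulo gauge, and we conclude as in Step 2. For $J=1$ it is a nondegenerate minimum, so it persists. By Lemmas 2 and 3 below, it has eigenvalues $\varepsilon(\sqrt\chi+o(1))$, where $\chi$ runs over the positive eigenvalues of $\lim\varepsilon^{-2}W''$. ∎

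### B. Existence and stability of interlaced vortices

Indices $j$ are now taken modulo 4. Define
$$
p_0,\dots,p_3=(1,0),(0,1),(-1,0),(0,-1),\qquad q_j=p_j+p_{j+1},
$$
$$
x_0,\dots,x_3=(-1,1,1),(-1,-1,-1),(1,-1,1),(1,1,-1).
$$

**Theorem 5.** *Let $g\ne\pm1,2$. The following AC configurations continue to small $\varepsilon>0$, and are stable there exactly in the ranges shown.*

| Structure | AC limit | Stable for |
|---|---|---|
| Interlaced vortices, equal charges | $u(p_j)=v(q_j)=i^j$ | all such $g$ |
| Interlaced vortices, opposite charges | $u(p_j)=i^j,\ v(q_j)=i^{-j}$ | $-1<g<1$ |
| Vortex–soliton | $u(p_j)=i^j,\ v(0)=1$ | $g<1$ |
| Vortex cube | $u(x_j)=v(-x_j)=i^j$ | $-1<g<1$ |

*For equal charges, apart from the gauge modes, the small eigenfrequencies are $2\varepsilon+o(\varepsilon)$ (twice) and*
$$
\frac{4|1\pm g|}{(1-g)^2}\,\varepsilon^2+o(\varepsilon^2),\qquad \frac{2\big|g\pm\sqrt{2g^2-6g+5}\big|}{(1-g)^2}\,\varepsilon^2+o(\varepsilon^2).
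$$
*Two vortices with phase steps $\pm\pi/2$, on complementary diagonal planes of the cube $\{\pm1\}^3$, do not continue from the AC limit.*

Up to symmetries, rows 1, 3 and 4 are the structures of [9]. The last statement explains why the diagonal configuration could not be found there.

### C. Perturbation analysis

Fix disjoint supports and $g_0=g\ne1$. Let $\Omega=2\,\mathrm{Im}\langle\cdot,\cdot\rangle$ be the symplectic form. Its restriction to the phase directions is the *gyroscopic matrix* $\Gamma=\Omega(D\Psi\,\cdot,D\Psi\,\cdot)$.

**Lemma 2.** *At a critical point of $W$, the eigenvalues of $-iH$ near $0$ are the zeros of $\det\mathcal F$, where*
$$
\mathcal F(\lambda)=W''+\lambda\Gamma-\lambda^2\big(I+O(\varepsilon+|\lambda|)\big).
$$
*The matrix $\mathcal F$ is analytic, real for real $\lambda$, and Hermitian for imaginary $\lambda$.*

*Proof.* In terms of bilinear forms, the eigenvalue problem is $(H+\lambda\Omega)x=0$. Use (2), with blocks labelled $T$ and $N$, and eliminate the normal part:
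$$
\mathcal F=W''+\lambda\Gamma-\lambda^2\,\Omega_{TN}(H_{NN}+\lambda\Omega_{NN})^{-1}\Omega_{NT}.
$$
At $\varepsilon=\lambda=0$, each phase couples only to its own radial direction. The three factors are then $-2$, $-\frac14$ and $2$, with product $1$. The remaining properties are inherited from $H+\lambda\Omega$. ∎

As a check, (5) and (6) give $W''=-2w\varepsilon^2(\zeta_1-\zeta_{-1})^2$ to leading order for $|01\rangle$. Lemma 2 yields the frequency $2\varepsilon/\sqrt{1-g}$, in agreement with [9].

For vortices we need $W''$ beyond leading order. Let $\nu\ge2$ be the least distance between two sites of the same component. For $h\notin S_u$, put
$$
P_h=2\sum_{\substack{j<k\ \text{in}\ S_u\\ |j-h|+|h-k|=\nu}}G_{hj}G_{hk}\,c_{jk},
$$
and define $Q_h$ in the same way for $v$. For $j\in S$, put
$$
R_j=\sum_{|k-j|=\nu}J_{jk}c_{jk},\qquad T_j=\begin{cases}-R_j-gQ_j,&j\in S_u,\\ -R_j-gP_j,&j\in S_v.\end{cases}
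$$
From now on, a dot denotes the derivative along a phase direction $\zeta$.

**Lemma 3.** *Up to $O(\varepsilon^{2\nu+1})$,*
$$
\begin{aligned}
W''(\zeta,\zeta)={}&2\sum_{j<k}K_{jk}c_{jk}(\zeta_j-\zeta_k)^2\\
&+\varepsilon^{2\nu}\Big[\sum_{S_u}(\dot T^2-\dot Q^2)+\sum_{S_v}(\dot T^2-\dot P^2)-\sum_{h\notin S}(\dot P^2+2g\dot P\dot Q+\dot Q^2)\Big].
\end{aligned}\tag{9}
$$
*If $\nu=2$, then*
$$
\varepsilon^{-2}\Gamma=\sum_jdT_j\wedge d\theta_j+\sum_hw_h^2\sum_{j<k,\ j,k\sim h}dc_{jk}\wedge(d\theta_j+d\theta_k)+O(\varepsilon), \tag{10}
$$
*where $w_h=w$ on $S$ and $w_h=1$ elsewhere.*

*Proof.* Let $\rho$ be the supremum of the moduli of the dotted densities $|u_n|^2,|v_n|^2$. The coefficients $a_{hj}$ and $K_{jk}$ depend on $\theta$ only through these densities. Differentiate $|u_h|^2=\sum a_{hj}a_{hk}c_{jk}$ for $h\notin S_u$, and then the second identity in (4). This gives
$$
(|u_h|^2)^{\cdot}=\varepsilon^\nu\dot P_h+O(\varepsilon^{\nu+1}+\varepsilon\rho),\qquad (r_j^2)^{\cdot}=\varepsilon^\nu\dot T_j+O(\varepsilon^{\nu+1}+\varepsilon\rho),
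$$
and likewise for $v$. Hence $\rho=O(\varepsilon^\nu)$ and $\dot K_{jk}=O(\varepsilon^{\nu+|j-k|})$.

For a $u$-pair at distance $\nu$, differentiating the sum over walks gives
$$
\varepsilon^{-2\nu}\dot K_{jk}=\tfrac12J_{jk}(\dot T_j+\dot T_k)+\sum_hG_{hj}G_{hk}\,\dot\phi^u_h+O(\varepsilon).
$$
Here $h$ runs over the interior points of geodesics. Also $\phi^u=P+gQ$ at empty sites and $\phi^u=P+gT$ on $S_v$, with $\phi^v$ defined symmetrically.

By (4), $\dot W=-2\sum_{j<k}K_{jk}\dot c_{jk}$. Differentiating again produces the first sum in (9), together with
$$
-2\sum_{j<k}\dot K_{jk}\dot c_{jk}=-\varepsilon^{2\nu}\Big[\sum\dot T\dot R+\sum\dot\phi^u\dot P+\sum\dot\phi^v\dot Q+O(\varepsilon)\Big].
$$
At a $u$-site, $\dot T\dot R+(\dot Q+g\dot T)\dot Q=\dot Q^2-\dot T^2$, and similarly at a $v$-site. This proves (9).

Finally, $\Gamma$ is the exterior derivative of
$$
\mathrm{Im}\langle\Psi,d\Psi\rangle=\sum_jr_j^2\,d\theta_j+\varepsilon^2\sum_hw_h^2\sum_{j,k\sim h}c_{jk}\,d\theta_k+O(\varepsilon^3),
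$$
which gives (10). ∎

*Proof of Theorem 5.* Each configuration in the table is fixed by a lattice symmetry of order four combined with gauge rotations. In the plane this symmetry is the quarter turn. For the cube it is $(n_1,n_2,n_3)\mapsto(-n_2,n_1,-n_3)$. So $\partial W/\partial\theta_j$ is constant on each component. It sums to zero there by gauge invariance, and hence vanishes. This proves existence.

Write $\zeta=(\xi,\eta)$ for the phase variations of $u$ and $v$. The symmetry splits $W''$, $\Gamma$ and $\mathcal F$ into Fourier sectors $\xi_j,\eta_j\propto i^{kj}$, with $k=0,\pm1,2$. By Rouché's theorem, the determinant of a $2\times2$ block of $\mathcal F$ has four zeros near $0$.

- Sector $0$ consists of gauge directions. There $W''=\Gamma=0$, so its only eigenvalue is $0$.
- In sectors $\pm1$, the first sum in (9) equals $-4K^u_{02}|\xi|^2-4K^v_{02}|\eta|^2$, because $c_{j,j+1}=0$ and $c_{j,j+2}=-1$.
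- In sector $2$, the first sum in (9) vanishes. We use orthonormal coordinates $\xi_j=(-1)^ja/2$ and $\eta_j=(-1)^jb/2$.

*Interlaced vortices.* Let $v(q_j)=i^{sj}$ with $s=\pm1$. Here $\nu=2$. Let $c_j$ be the cosine for the pair $p_j,p_{j+1}$, and $c_j'$ that for $q_{j-1},q_j$. Then
$$
\dot c_j=-(\xi_{j+1}-\xi_j),\qquad \dot c'_j=-s(\eta_j-\eta_{j-1}).
$$
Counting geodesics gives
$$
J(p_j,p_{j+1})=1+w,\quad J(p_j,p_{j+2})=1,\quad J(q_{j-1},q_j)=w,\quad J(q_j,q_{j+2})=4w^2 .
$$
At the origin $P=|\sum_je^{i\theta_j}|^2-4$, so $\dot P=0$ there. The only nonzero dotted quantities in (9) are
$$
\dot P(q_j)=2w^2\dot c_j,\qquad \dot T(q_j)=-2gw^2\dot c_j-w(\dot c'_j+\dot c'_{j+1}),
$$
$$
\dot Q(p_j)=2w^2\dot c'_j,\qquad \dot T(p_j)=-2gw^2\dot c'_j-(1+w)(\dot c_{j-1}+\dot c_j).
$$

In sector 2, $\dot c_j=(-1)^ja$ and $\dot c_j'=-s(-1)^jb$. Lemma 3 gives
$$
W''=16w^4(g^2-1)\varepsilon^4(a^2+b^2)+O(\varepsilon^5),\qquad \Gamma=-4gw^2(1+s)\varepsilon^2\,da\wedge db+O(\varepsilon^3). \tag{11}
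$$

In sectors $\pm1$, $\sum_j(\dot c'_j)^2=2|\eta|^2$ and $\sum_j(\dot c'_j+\dot c'_{j+1})^2=4|\eta|^2$. Thus $W''_{uu}=-4\varepsilon^2+O(\varepsilon^3)$, $W''_{uv}=O(\varepsilon^4)$, and
$$
\varepsilon^{-4}W''_{vv}\to-16w^2+4w^2+8w^4(g^2-1)=-4w^4(1-g)(5-g).
$$
Since $w^2-w=gw^2$, the $vv$ part of (10) is
$$
(w^2-w)\sum_jdc'_j\wedge(d\eta_{j-1}+d\eta_j)=2sgw^2\sum_jd\eta_{j-1}\wedge d\eta_j .
$$
Its eigenvalues in the two sectors are $\pm4igw^2$.

For $|g|<1$ these formulas show that $W''\le0$, so both choices of $s$ are stable.

For general $g$, put $\lambda=i\omega$ and first consider sectors $\pm1$. On the scale $\omega=\varepsilon z$, the determinant divided by $\varepsilon^4$ tends to $z^2(z^2-4)$. This gives two simple roots $z=\pm2$. On the scale $\omega=w^2\varepsilon^2z$, the determinant divided by $-4w^4\varepsilon^6$ tends to
$$
z^2\pm4gz-4(1-g)(5-g).
$$
Its discriminant is $16(2g^2-6g+5)$, which is positive for all $g$. The determinant is real for real $\omega$, so simple real roots persist. Hence all four zeros $\omega$ in each of these sectors are real.

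In sector 2, on the scale $\omega=w^2\varepsilon^2z$, Eq. (11) gives the limiting equation
$$
\big(z^2+16(g^2-1)\big)^2=16g^2(1+s)^2z^2 .
$$
For $s=1$ its roots are $\pm4(1+g)$ and $\pm4(1-g)$, which are real and simple when $|g|>1$. Together with Lemma 1(a), this proves stability, even though $W''$ is positive in this sector. For $s=-1$ and $|g|>1$ the roots are non-real, and Hurwitz's theorem gives instability.

*Vortex–soliton.* The single phase of $v$ lies in sector 0. Now $J(p_j,p_{j+2})=w$, so $W''=-4w\varepsilon^2+O(\varepsilon^3)$ in sectors $\pm1$. In sector 2 only $\dot P(q_j)=2\dot c_j$ is nonzero, and $W''=-16\varepsilon^4a^2+O(\varepsilon^5)$. For $g<1$, Lemma 1(b) gives stability. For $g>1$, since $\Gamma=O(\varepsilon^2)$, Lemma 2 gives an eigenvalue $2\varepsilon\sqrt{-w}+o(\varepsilon)$.

At $g=0$ these formulas reproduce the frequencies $2\varepsilon$ and $4\varepsilon^2$ of the scalar cross [8].

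*Vortex cube.* Here $\nu=4$. Two sites of one component span a face diagonal. Of their six geodesics, two pass through a corner of the other component, so $J=4+2w$. For $g<1$ this is positive, and $W''$ is negative definite in sectors $\pm1$.

Along sector 2, $\sum_je^{i\theta_j}$ remains zero in each component. Hence $\sum_{k\ne j}c_{jk}=-1$, and complementary pairs have equal cosines. Three kinds of sites occur.

- At the corners, $R=-J$, and $P$ or $Q$ equals $-2w^2$. These are constant and contribute nothing.
- At the center of the face containing $x_j$ and $x_k$, $P=8c_{jk}$.
- At the midpoint $h$ of the edge from $x_j$ to $-x_l$, we have $G_{hj}=1$ and $G_{hk}=2+w$ for $k\ne j,l$. Thus $P=-2(2+w)(1+c_{jl})$.

So $\dot P=\pm8a$ at four face centers, $\dot P=\pm2(2+w)a$ at eight edge midpoints, and $\dot P=0$ elsewhere. Moreover, $P_{-h}=P_h$ at these sites. Since $v(n)=u(-n)$, the function $\dot Q$ equals $\dot P$ with $a$ replaced by $b$. Equation (9) gives
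$$
W''=-32\big(8+(2+w)^2\big)\varepsilon^8(a^2+2gab+b^2)+O(\varepsilon^9).
$$
For $|g|<1$ this is negative definite, so the cube is stable. For $|g|>1$, the determinant of this real block of $\mathcal F(\lambda)$ is negative at $\lambda=0$. It is positive at a small fixed $\lambda>0$ once $\varepsilon$ is small. Hence there is a positive eigenvalue.

*Diagonal planes.* Each corner $j$ has exactly one site $k$ of its own component at distance 2, with $J_{jk}=1$. The other two are at distance at least 4. By (4) and (6),
$$
\partial W/\partial\theta_j=2\varepsilon^2\sin(\theta_j-\theta_k)+O(\varepsilon^3).
$$
This cannot vanish when $\theta_j-\theta_k$ is near $\pm\pi/2$. ∎

## V. Conclusions and Open Problems

At weak coupling, stable interlaced states exist on all finite supports, in all dimensions, for every $g_{12}\ne1,2$. Crossing the Manakov point reverses the sign of tunnelling through the other component. This changes which phase pattern is stable, and it lets one component stabilize the other. The equal-charge interlaced vortex stays stable across that point with unchanged phases, through the gyroscopic term.

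All stability statements here are spectral, as in [9]. The internal modes of negative Krein signature may still cause slow nonlinear instability. We have not classified overlapping states for $g_{12}>1$ or general supports at $g_{12}=2$, and we have not treated the vortices at $g_{12}=-1$. It would also be useful to know the least separation at which every sign pattern can be stabilized when $D\ge2$.
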